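\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The borderline case of Nori's theorem]{The borderline case of Nori's theorem on fundamental groups of curve complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nori proved that the complement of an irreducible plane curve of degree $d$ with $\delta$ nodes and $\kappa$ cusps has abelian fundamental group if $2\delta+6\kappa<d^2$. In this paper we settle the case of equality: the group is abelian unless the curve has an equation $f^2+g^3=0$. We also give the corresponding classification for arbitrary singularities. The same techniques yield a Lefschetz theorem without ampleness. A neighborhood of a connected nef divisor which is not a fiber carries the fundamental group of every Zariski open set, up to index two.
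\end{abstract}

\maketitle

\section{Introduction}

This work deals with a problem that goes back to Zariski~\cite{Zariski}: to decide from the singularities of a curve $C$ in the complex projective plane whether $\pi_1(\PP^2\setminus C)$ is abelian. Fulton~\cite{Fulton} and Deligne~\cite{Deligne} solved it for nodal curves, and Nori~\cite{Nori} found a numerical criterion which applies to all singularities. It involves the following invariant.

\begin{dfn}[Weight of a plane curve]
Let $P$ be a singular point of $C$. Set $s(P)=2$ if $P$ is a node. Otherwise set $s(P)=\sum m_i^2$, where the $m_i$ are the multiplicities of the strict transforms of $C$ at the centers of the minimal embedded resolution of $(C,P)$. The \emph{weight} of $C$ is $s(C)=\sum_P s(P)$.
\end{dfn}

For instance, an ordinary cusp has $s(P)=4+1+1=6$. By \cite[Prop.~3.27]{Nori}, if $C$ is irreducible of degree $d$ and $s(C)<d^2$, then $\pi_1(\PP^2\setminus C)$ is abelian, and hence isomorphic to $\ZZ_d$. When $s(C)=d^2$, the local singularities no longer determine the answer.

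\begin{exam}\label{ex:sextics}
A sextic with six cusps has weight $36$. Its group is $\ZZ_2*\ZZ_3$ if the cusps lie on a conic, in which case the sextic has an equation $f^2+g^3=0$. Otherwise its group is $\ZZ_6$.
\end{exam}

Our main result determines the group of every irreducible curve with $s(C)=d^2$. The terminology on pencils is recalled in Section~\ref{sec:pencils}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $C\subset\PP^2$ be an irreducible curve of degree $d$ with $s(C)\leq d^2$. Then $\pi_1(\PP^2\setminus C)\cong\ZZ_d$, unless $C$ is a generic member of a primitive pencil with two multiple fibers. In that case their multiplicities $p>q\geq2$ are coprime, $d=kpq$ for some integer $k$, and
$$\pi_1(\PP^2\setminus C)\cong\langle a,b: a^p=b^q,\ a^{pk}=1\rangle .$$
\end{thm}

The group of such a generic member was computed by Cogolludo-Agust\'in and Elduque~\cite{CE}. What we prove is that there are no other exceptions. For nodes and cusps the statement is as follows.

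\begin{cor}\label{cor:cusps}
Let $C\subset\PP^2$ be an irreducible curve of degree $d$ whose singularities are $\delta$ nodes and $\kappa$ ordinary cusps, with $2\delta+6\kappa\leq d^2$. Then $\pi_1(\PP^2\setminus C)$ is non-abelian if and only if $d=6k$ and $C$ has an equation $f^2+g^3=0$ with $\deg f=3k$ and $\deg g=2k$.
\end{cor}

The bound $d^2$ cannot be replaced by $d^2+2$, because the quartic with three cusps has a non-abelian group~\cite{Zariski}.

Nori's criterion comes from a theorem on arbitrary surfaces, and so does ours. Under the strict inequality $C^2>2r$, the next statement is contained in \cite[Prop.~3.27]{Nori}.

\begin{thm}\label{thm:nodal}
Let $X$ be a smooth projective surface and $C\subset X$ an irreducible curve whose singularities are $r\geq0$ nodes, with $C^2\geq 2r$. Let $E\subset X$ be a curve, possibly empty, which meets $C$ transversally at smooth points of both. Let $N$ be the kernel of $\pi_1(X\setminus(C\cup E))\to\pi_1(X\setminus E)$. Then $N$ is abelian in each of the following cases:
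\begin{enumerate}
\item The normalization of $C$ is not a local fiber in its tubular neighborhood (Definition~\ref{def:localfiber}). This holds whenever its normal bundle is not torsion.
\item $r\geq1$ and $X\setminus E$ is simply connected.
\end{enumerate}
\end{thm}

Nori's proof uses his weak Lefschetz theorem, which requires an ample normal bundle. When $C^2=2r$ the normal bundle has degree zero. Our substitute for his argument also gives the following result in every dimension. We write $|D|$ for the support of a divisor $D$.

\begin{thm}[Lefschetz theorem for nef divisors]\label{thm:lefschetz}
Let $X$ be a smooth connected projective variety of dimension at least $2$, and let $D\neq0$ be a nef effective divisor with connected support. Suppose that $|D|$ is not a fiber of a morphism from $X$ onto a curve. Then, for every Zariski closed subset $R\subsetneq X$ and every connected open neighborhood $U$ of $|D|$, the image of
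$$\pi_1(U\setminus R)\to\pi_1(X\setminus R)$$
has index at most $2$.
\end{thm}

The closest earlier result is due to Dingoyan~\cite{Dingoyan}; see also Campana~\cite{Campana}. He shows that a curve of self-intersection zero in a compact K\"ahler surface is a fiber if the image of its fundamental group has infinite index. Together with Totaro's theorem on disjoint divisors~\cite{Totaro}, this treats surfaces with $R=\emptyset$. Curve complements require two further steps. One must allow $R$ to be arbitrary, and in particular to contain $D$. One must also treat curves which are only immersed.

We work with pluriharmonic functions on an infinite covering of $X\setminus R$. The use of such functions on complete K\"ahler manifolds is due to Gromov~\cite{Gromov} and Napier--Ramachandran~\cite{NR}. Comparing the foliations defined by logarithmic forms with imaginary periods is the method of Totaro~\cite{Totaro} and Pereira~\cite{Pereira} in the compact case. Our coverings need not be Galois or have bounded geometry. The main technical point is Proposition~\ref{prop:potential}, which uses only completeness and infinite volume.

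Section~\ref{sec:prelim} recalls the facts we need on pencils and on disjoint divisors, and introduces the sheets of a tube around a divisor. Section~\ref{sec:potentials} contains the analysis on infinite coverings. In Section~\ref{sec:main} we describe how sheets can meet (Theorem~\ref{thm:parallel}) and deduce all the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pencils of plane curves}\label{sec:pencils}

Let $F:\PP^2\dashrightarrow\PP^1$ be a pencil without fixed components, regarded as a map on the complement of its base points. It is \emph{primitive} if its general fibers are connected. We write $C_b$ for the closure of $F^{-1}(b)$, and call it a \emph{generic member} if $F$ is a locally trivial fibration over a neighborhood of $b$. The \emph{multiplicity} of a fiber is the greatest common divisor of the coefficients of $F^*(b)$. The fiber is \emph{multiple} if this number exceeds $1$.

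\begin{prop}\label{prop:pencils}
Let $F$ be a primitive pencil of degree $d$.
\begin{enumerate}
\item \emph{(\cite[Prop.~2.8]{CL})} $F$ has at most two multiple fibers. Thus, in suitable coordinates on $\PP^1$, one has $F=[f^q:g^p]$ and $d=kpq$, where $p\geq q\geq1$ are the coprime multiplicities of these two fibers and no other fiber is multiple.
\item \emph{(See \cite[Lem.~2.8]{CE})} For every $b\in\PP^1$ and general $b'\in\PP^1$ there is an exact sequence
$$\pi_1(F^{-1}(b'))\to\pi_1(\PP^2\setminus C_b)\to Q\to1,$$
where $Q$ is the free product of the groups $\ZZ_m$, one for each multiple fiber other than $F^{-1}(b)$, with $m$ its multiplicity.
\item \emph{(\cite[Thms.~3.2 and 4.1]{CE})} If $C$ is a generic member, then
$$\pi_1(\PP^2\setminus C)\cong\langle a,b:a^p=b^q,\ a^{pk}=1\rangle.$$
\end{enumerate}
\end{prop}

\subsection{Disjoint divisors and fibers}

On a smooth projective variety of dimension $n\geq 2$ we fix an ample class $h$, and write $A\cdot A'$ for the number $A\cdot A'\cdot h^{n-2}$.

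\begin{lemma}\label{lem:totaro}
Let $A_1,A_2,A_3$ be non-zero effective divisors with $A_i\cdot A_i\geq0$.
\begin{enumerate}
\item If $A_1\cdot A_2=0$, then the real cohomology classes of $A_1$ and $A_2$ are proportional, and $A_1\cdot A_1=0$.
\item If the supports $|A_i|$ are connected and pairwise disjoint, then they are fibers of a morphism onto a smooth curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Hodge index theorem. Totaro's theorem \cite[Thm.~2.1]{Totaro} states that three pairwise disjoint connected effective divisors with proportional classes are contracted by a morphism onto a smooth curve with connected fibers. It applies in (2) because of (1). Since $A_i\cdot A_i=0$, Zariski's lemma shows that $|A_i|$ is a whole fiber.
\end{proof}

\begin{dfn}\label{def:localfiber}
A compact effective divisor $D$ in a complex manifold is a \emph{local fiber} if $|D|$ is the zero set of a holomorphic function on some neighborhood of $|D|$.
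\end{dfn}

\begin{rem}\label{rem:localfiber}
A smooth connected local fiber has torsion normal bundle. If a nef divisor $D$ with connected support on a smooth projective variety is a local fiber, then $|D|$ is a fiber of a morphism onto a curve. Indeed, after shrinking the neighborhood, the function is a proper map to a disk. Now apply Lemma~\ref{lem:totaro}(2) to $D$ and to connected components of two other fibers of this map.
\end{rem}

\subsection{Tubes and their sheets}

Let $X$ be a smooth connected projective variety of dimension $n\geq2$, and let $R$ be a normal crossing divisor, possibly empty. We consider a connected complex manifold $U$, a local biholomorphism $\tau:U\to X$, and an effective divisor $D\neq 0$ on $U$ with compact connected support. Until the end of the proof of Theorem~\ref{thm:parallel} we assume the following.

\begin{cond}\label{cond}
The divisor $|D|\cup\tau^{-1}(R)$ has normal crossings, and one of the following holds.
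\begin{itemize}
\item[(E)] The map $\tau$ is an open inclusion and $D$ is nef on $X$.
\item[(N)] We have $n=2$, and $\tau$ restricts on $D$ to the normalization of a component $C$ of $R$ with $r$ nodes, where $D^2=C^2-2r\geq0$. The manifold $U$ is a tubular neighborhood of this immersion.
\end{itemize}
\end{cond}

In case (N) we take $U$ to be a smooth disk bundle over $D$, with the complex structure pulled back by $\tau$, such that $\tau^{-1}(R)$ consists of $D$ and finitely many disks of the bundle. Near a node $P$, where $C=\{xy=0\}$, we take the two pieces of $U$ to be $\{|x|<1,|y|<\eta\}$ and $\{|x|<\eta,|y|<1\}$ for a small $\eta$. The bidisk $O_P=\{|x|,|y|<\eta\}$ then has two copies $O_P'$ and $O_P''$ in $U$. There are no other identifications under $\tau$.

We put $X^\circ=X\setminus R$, $U^\circ=U\setminus\tau^{-1}(R)$, $O_P^\circ=O_P\setminus R$ and $G=\pi_1(X^\circ)$.

\begin{dfn}[Sheets]
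Let $Y\to X^\circ$ be a connected covering. A \emph{sheet} over $Y$ is a connected component $W$ of $U^\circ\times_{X^\circ}Y$. It comes with a covering map $W\to U^\circ$ and a local biholomorphism $\iota_W:W\to Y$, which is at most two-to-one. The sheet is \emph{embedded} if $\iota_W$ is injective. Two sheets \emph{meet} if their images in $Y$ intersect. They are \emph{parallel} if they are equal or do not meet.
\end{dfn}

The group $G$ acts transitively on the sheets over the universal covering $\widetilde X^\circ$. The stabilizer $H_S$ of such a sheet $S$ is a conjugate of the image of $\pi_1(U^\circ)$. In case (E) all sheets are embedded and parallel.

In case (N), $U^\circ$ is a bundle of punctured disks, so the meridian of $D$ is central in $\pi_1(U^\circ)$. It defines a central element $\mu_S\in H_S$. The elements $\mu_S$ form the conjugacy class of the meridians of $C$ in $G$.

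\begin{lemma}\label{lem:meridians}
In case \emph{(N)}, if two distinct sheets $S,S'$ over $\widetilde X^\circ$ meet, then $\mu_S$ commutes with $\mu_{S'}$ and stabilizes $S'$.
\end{lemma}

\begin{proof}
Distinct sheets can only meet in the following way. Some component $O$ of the preimage of some $O_P^\circ$ lifts to one of them through $O_P'$, and to the other through $O_P''$. The stabilizer of $O$ is a quotient of $\pi_1(O_P^\circ)=\ZZ^2$. It is generated by $\mu_S$ and $\mu_{S'}$, and it preserves both lifts.
\end{proof}

\subsection{Complete metrics and curvature forms}\label{sec:metrics}

We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\omega_X$ be a K\"ahler form in the class $h$. We give $X^\circ$ a metric of Poincar\'e type $\omega=\omega_X-dd^c\rho$, as in~\cite{CG}. Near $R$, up to a smooth function, $\rho$ is a small multiple of $\sum\log(-\log\|z_j\|^2)$, the sum being over the local branches $\{z_j=0\}$ of $R$. This metric is complete and has finite volume. The form $d\rho$ and all smooth forms on $X$ are bounded with respect to it. Coverings of $X^\circ$ carry the pulled-back metric.

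We will use two facts on complete manifolds. The Laplacian is essentially self-adjoint on $C_c^\infty$ \cite{Strichartz}. Also, $\int d\alpha=0$ whenever both $\alpha$ and $d\alpha$ are integrable \cite{Gaffney}; we refer to this as Stokes' theorem.

Choose a smooth Hermitian metric on $\mathcal O_U(D)$ for which the canonical section $\sigma$ has norm $1$ outside a compact set. Put $\lambda=\log\|\sigma\|^2$. The form $\theta=-dd^c\lambda$ extends from $U\setminus|D|$ to a smooth closed form with compact support in $U$.

If $K\subset U$ is compact, then $\iota_W$ is proper on the part of $W$ over $K$. Hence a compactly supported form on $U$ can be pulled back to $W$ and pushed forward to a smooth bounded form on $Y$. We write $\theta_W$ for the form obtained from $\theta$ in this way.

\begin{lemma}\label{lem:intersection}
Let $W,W'$ be sheets over $Y$ which have finite degree over $U^\circ$. Then
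$$\int_Y\theta_W\wedge\theta_{W'}\wedge\omega^{n-2}\geq0 .$$
For $W\neq W'$ the integral is zero if and only if the sheets do not meet. For $W=W'$ it is positive if $W$ is not embedded.
\end{lemma}

\begin{proof}
In case (E), Stokes' theorem allows us to replace $\omega$ by $\omega_X$. The integral is then $\deg(W)\,D\cdot D\geq 0$ if $W=W'$, and zero otherwise.

In case (N) there are further terms. Each component $O$ of the preimage of $O_P^\circ$ whose two lifts lie in $W$ and $W'$ contributes a positive multiple of $\int_{O_P}\theta'\wedge\theta''$. Here $\theta'$ and $\theta''$ are the restrictions of $\theta$ to $O_P'$ and $O_P''$. As a current, $\theta'=[y=0]-dd^c\lambda'$, where $\lambda'$ is the restriction of $\lambda$ to $O'_P$. The form $\lambda'\theta''$ has compact support in $O_P$. Therefore $\int_{O_P}\theta'\wedge\theta''=\int_{y=0}\theta''=1$.
\end{proof}

\section{Potentials on infinite coverings}\label{sec:potentials}

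We begin with a general result on complete K\"ahler manifolds. Property (2) below will prevent the potential from having poles along $R$. Property (3) will force it to be constant along the leaves of a foliation.

\begin{prop}\label{prop:potential}
Let $(Y,\omega)$ be a connected complete K\"ahler manifold of infinite volume and dimension $n\geq2$. Let $\vartheta$ be a smooth, bounded, closed, real $(1,1)$-form whose support has finite volume, and suppose that $\int_Y\vartheta^2\wedge\omega^{n-2}\geq0$. Then this integral is zero, and there is a smooth real function $u$ with $dd^cu=\vartheta$ and the following properties.
\begin{enumerate}
\item $\int_{\{|u|<T\}}|du|^2<\infty$ for every $T>0$.
\item Let $\beta$ be a smooth $(n-1,n-1)$-form whose support has finite volume. If $\beta$ and $d\beta$ are bounded and $dd^c\beta$ has compact support, then $\int u\,dd^c\beta=\int\vartheta\wedge\beta$.
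\item Let $\Theta$ be a smooth, bounded, closed, semipositive $(n-1,n-1)$-form whose support is disjoint from that of $\vartheta$. Then $du\wedge d^cu\wedge\Theta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Norms are $L^2$-norms, and $M$ denotes constants independent of $\eps$.

\emph{Step 1. Approximate solutions.} For a real $(1,1)$-form $\alpha$ with eigenvalues $a_i$ relative to $\omega$, put $\tr\alpha=\sum a_i$ and $|\alpha|^2=\sum a_i^2$. Then
$$\alpha^2\wedge\omega^{n-2}=(n-2)!\,\big((\tr\alpha)^2-|\alpha|^2\big)\,dV.$$
Let $f=\tr\vartheta\in L^1\cap L^2$ and $I=\frac1{(n-2)!}\int\vartheta^2\wedge\omega^{n-2}$. The operator $L=-\tr dd^c$ is a positive multiple of the non-negative Laplacian. For $v\in C_c^\infty(Y)$, Stokes' theorem gives $\|dd^cv\|=\|Lv\|$ and
\begin{equation}\label{eq:identity}
\|\vartheta-dd^cv\|^2=\|f+Lv\|^2-I .
\end{equation}
By essential self-adjointness, both identities hold on the whole domain of $L$.

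For $\eps>0$ put $v_\eps=-(L+\eps)^{-1}f$. This function is smooth, and $v_\eps$, $dv_\eps$ and $dd^cv_\eps$ lie in $L^2$. By the spectral theorem, $f+Lv_\eps=-\eps v_\eps$ converges, as $\eps\to0$, to the projection of $f$ on $\ker L$. Functions in $\ker L$ are constant, so they vanish because the volume is infinite. Since $I\geq0$, equation~\eqref{eq:identity} shows that $I=0$ and that $dd^cv_\eps\to\vartheta$ in $L^2$.

\emph{Step 2. An energy estimate.} For $a<b$ let $T(t)=\int_0^t\mathbf 1_{(a,b)}$, so that $|T|\leq b-a$ and $tT(t)\geq0$. Pairing the equation $(L+\eps)v_\eps=-f$ with $T(v_\eps)\in W^{1,2}$ yields
\begin{equation}\label{eq:slab}
\int_{\{a<v_\eps<b\}}|dv_\eps|^2\leq M(b-a)\int_{\{T(v_\eps)\neq0\}}|f| .
\end{equation}
The last domain of integration is $\{v_\eps>a\}$ if $a\geq0$, and $\{v_\eps<b\}$ if $b\leq0$.

\emph{Step 3. Convergence.} We use the truncation argument of Boccardo and Gallou\"et~\cite{BG}. Let $\Omega\Subset Y$ be a connected smooth domain. Choose $c_\eps\in\RR$ so that $u_\eps=v_\eps+c_\eps$ has median zero on $\Omega$. By~\eqref{eq:slab}, the truncation of $u_\eps$ at the heights $\pm t$ has energy at most $Mt$. The Sobolev--Poincar\'e inequality with exponent $2n/(n-1)$ then gives
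$$\vol\big(\Omega\cap\{|u_\eps|\geq t\}\big)\leq Mt^{-n/(n-1)}.$$
Hence $u_\eps$ is bounded in $L^1(\Omega)$. The constants $c_\eps$ obtained from two nested domains differ by a bounded amount, so one choice makes $u_\eps$ bounded in $L^1_{\rm loc}$.

As $Lu_\eps$ is bounded in $L^2$, interior elliptic estimates bound $u_\eps$ in $W^{2,2}_{\rm loc}$. Along a sequence $\eps\to0$ we may therefore assume that $u_\eps\to u$ and $du_\eps\to du$, both in $L^2_{\rm loc}$ and almost everywhere, and that $c_\eps\to c\in[-\infty,\infty]$. The limit satisfies $dd^cu=\vartheta$, so it is smooth.

Fatou's lemma and~\eqref{eq:slab} give (1). They also give, for $t>c$,
\begin{equation}\label{eq:decay}
\int_{\{t<u<t+1\}}|du|^2\leq M\int_{\{u\geq t\}}|f| .
\end{equation}
If $c<+\infty$, the left-hand side thus tends to $0$ as $t\to+\infty$. In the same way, if $c>-\infty$, it tends to $0$ as $t\to-\infty$.

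For $\beta$ as in (2), the forms $v_\eps$, $dv_\eps$ and $dd^cv_\eps$ are integrable on $\supp\beta$. Stokes' theorem gives $\int dd^c\beta=0$ and $\int v_\eps\,dd^c\beta=\int dd^cv_\eps\wedge\beta$. We may thus replace $v_\eps$ by $u_\eps$ on the left, and (2) follows in the limit.

\emph{Step 4. Proof of \emph{(3)}.} Let $\nu$ be the image under $u$ of the non-negative measure $du\wedge d^cu\wedge\Theta$. It is locally finite by (1). It has no atoms, since $du=0$ almost everywhere on each level set.

Take $g\in C_c^\infty(\RR\setminus\{c\})$, and $\chi\in C_c^\infty(\RR)$ equal to $1$ near $\supp g$. For small $\eps$ we have $g(c_\eps)=0$, so $g_\eps=g(u_\eps)$ satisfies $|g_\eps|\leq M|v_\eps|$ and lies in $L^2$. By~\eqref{eq:slab} the forms $dg_\eps$ are bounded in $L^2$, so they converge weakly to $g'(u)\,du$. Since $dd^cu\wedge\Theta=0$, Stokes' theorem applied to $g_\eps\chi(u)\,d^cu\wedge\Theta$ reads
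$$\int\chi(u)\,dg_\eps\wedge d^cu\wedge\Theta+\int g_\eps\,\chi'(u)\,du\wedge d^cu\wedge\Theta=0 .$$
All the forms involved are integrable by (1). The second term tends to $0$ by dominated convergence, because $g\chi'=0$. The first tends to $\int g'\,d\nu$.

Thus $\int g'\,d\nu=0$ for all such $g$, and $\nu$ is a constant multiple of Lebesgue measure on each component of $\RR\setminus\{c\}$. By~\eqref{eq:decay} and the two sentences after it, $\nu((t,t+1))\to0$ at an infinite end of each component. Hence $\nu=0$.
\end{proof}

We now return to Condition~\ref{cond}. For the rest of this section, $S$ is a sheet over $\widetilde X^\circ$ and we assume that \emph{$H_S$ has infinite index in $G$}. The covering $Y=\widetilde X^\circ/H_S$ has infinite volume. The sheet $W_0=S/H_S$ over $Y$ maps isomorphically to $U^\circ$.

By Lemma~\ref{lem:intersection}, Proposition~\ref{prop:potential} applies to $\vartheta=\theta_{W_0}$. The integral vanishes, so $W_0$ is embedded. Hence $S$ is embedded as well. We identify $U^\circ$ with the image of $W_0$ in $Y$, extend $\lambda$ by zero, and put
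$$w=u+\lambda .$$
This function is pluriharmonic on the connected manifold $Y\setminus(|D|\cap U^\circ)$, and it equals $u$ outside $U^\circ$.

\begin{lemma}\label{lem:extension}
The function $u|_{U^\circ}$ extends smoothly to $U$.
\end{lemma}

\begin{proof}
Near a smooth point of $\tau^{-1}(R)$ take coordinates $(z,x)\in\Delta\times\Delta^{n-1}$ with $\tau^{-1}(R)=\{z=0\}$, and write $\theta=dd^c\psi$ with $\psi$ smooth. The function $u-\psi$ is pluriharmonic for $z\neq 0$, so
$$u-\psi=a\log|z|^2+\operatorname{Re}\sum_{k\in\ZZ}a_k(x)z^k,$$
with $a\in\RR$ and $a_k$ holomorphic. Consider the forms
\begin{equation}\label{eq:beta}
\beta=\chi(z)\,e(z)\,\xi(x)\,dV_x .
\end{equation}
Here $\chi$ is a radial cutoff function equal to $1$ near $0$, $\xi\in C_c^\infty(\Delta^{n-1})$, and $e$ is $1$, $\operatorname{Re}z^k$ or $\operatorname{Im}z^k$ with $k\geq1$.

The form $dd^c\beta$ has compact support in $\{z\neq0\}$. Proposition~\ref{prop:potential}(2) therefore gives $\int(u-\psi)\,dd^c\beta=0$. By Green's formula in the variable $z$, these equations say that $a=0$ and $a_{-k}=0$ for all $k\geq1$. So $u$ extends across the smooth points of $\tau^{-1}(R)$. The remaining set has codimension at least two, and pluriharmonic functions extend across it.
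\end{proof}

Thus $\varphi=u+\lambda$ is a pluriharmonic function on $U\setminus|D|$ which tends to $-\infty$ along $D$. In particular $w$ is not constant.

Near a point of $|D|$, choose coordinates in which $|D|\cup\tau^{-1}(R)$ is a union of coordinate hyperplanes and $D$ has the equation $z_1^{m_1}\cdots z_l^{m_l}=0$. After multiplying $z_1$ by a unit, we have
\begin{equation}\label{eq:normalform}
\varphi=m_1\log|z_1|^2+\dots+m_l\log|z_l|^2 .
\end{equation}
For $b\ll0$, the connected component $V$ of $\{\varphi<b\}$ containing $|D|$ is relatively compact in $U$ and is covered by such charts. We fix such a $b$.

\begin{lemma}\label{lem:leaves}
Let $W$ be a sheet over $Y$ which does not meet $W_0$. Pull $w$ and $\varphi$ back to $W$. Then $\partial w\wedge\partial\varphi=0$ away from the preimage of $D$.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a non-zero smooth function with compact support in $(-\infty,b)$. The form $\chi(\varphi)\,d\varphi\wedge d^c\varphi$ on $V$ is closed, semipositive and compactly supported. Pull it back to $W$, push it forward to $Y$, and multiply by $\omega^{n-2}$. The result is a form $\Theta$ as in Proposition~\ref{prop:potential}(3). Hence $\chi(\varphi)\,|\partial w\wedge\partial\varphi|^2=0$ on the part of $W$ over $V$. The holomorphic form $\partial w\wedge\partial\varphi$ vanishes on a non-empty open set, and therefore everywhere.
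\end{proof}

\begin{lemma}\label{lem:periods}
If some sheet $W$ over $Y$ does not meet $W_0$, then $D$ is a local fiber.
\end{lemma}

\begin{proof}
Let $V^*=(V\cap U^\circ)\setminus|D|$. On its universal covering $\widetilde V^*$, write $\varphi=\operatorname{Re}\Phi$ with $\Phi$ holomorphic. It takes values in the half-plane $\Pi=\{\operatorname{Re}t<b\}$. Deck transformations change $\Phi$ by the elements of $i\Gamma$, for a subgroup $\Gamma\subset\RR$ which is non-zero by~\eqref{eq:normalform}.

Suppose that $\Gamma=\gamma\ZZ$ with $\gamma>0$. Then $\exp(2\pi\Phi/\gamma)$ is a bounded holomorphic function on $V^*$ with modulus $\exp(2\pi\varphi/\gamma)$. It extends to $V$ with zero set $|D|$, and we are done. So we assume that $\Gamma$ is dense and derive a contradiction.

We first check that the fibers of $\Phi$ are connected. There are real vector fields $\xi_1,\xi_2$ on $V$, tangent to all components of $|D|\cup\tau^{-1}(R)$, with $d\Phi(\xi_1)=1$ and $d\Phi(\xi_2)=i$. In a chart~\eqref{eq:normalform} one takes suitable multiples of the generators of the dilations and rotations of $z_1$, and then one uses a partition of unity. The flow of $\xi_2$ is complete, and that of $\xi_1$ exists as long as $\varphi<b$. These flows identify $\Phi:\widetilde V^*\to\Pi$ with the projection of a product. As $\widetilde V^*$ is connected, so are the fibers.

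We call the images of these fibers in $V^*$ \emph{leaves}. In a small box in which $\Phi$ is a coordinate, a leaf containing the slice $\{\Phi=t\}$ also contains $\{\Phi=t+i\gamma\}$ for all small $\gamma\in\Gamma$. Since $\Gamma$ is dense, every leaf has infinite volume.

Let $W^*$ be a component of the part of $W$ over $V^*$, and let $i\Gamma'\subset i\Gamma$ be the group of periods of $\Phi$ on $W^*$. By Lemma~\ref{lem:leaves}, on $W^*$ we have $w=g\circ\Phi$ for a non-constant harmonic function $g$ on $\Pi$ which is invariant under $i\Gamma'$. By Proposition~\ref{prop:potential}(1), $w$ has finite energy on every subset of $W^*$ on which it is bounded. There are two cases.

\emph{Case 1: $\Gamma'$ is discrete.} The fibers of $W^*\to\Pi/i\Gamma'$ are coverings of leaves, so they have infinite volume. Take a small disk $B\Subset\Pi/i\Gamma'$ on which $dg\neq0$. By Fubini's theorem, the energy of $w$ over $B$ is a positive multiple of $\int_B|dg|^2\vol(\text{fiber})=\infty$. This is a contradiction.

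\emph{Case 2: $\Gamma'$ is dense.} Then $g$ depends only on the real part, so $w=\alpha\varphi+\alpha_0$ with real constants $\alpha\neq0$ and $\alpha_0$. By analytic continuation this holds on all of $W$ away from the preimage of $D$. As $w=u$ is smooth on $W$, that preimage is empty; that is, $|D|\subset\tau^{-1}(R)$.

The energy of $w$ on the part of $W^*$ over $\{b-2<\varphi<b-1\}$ is finite, and it is a positive multiple of the degree of $W^*\to V^*$. So this degree is finite. Take a chart in $V$ at a general point of $D$, with $\varphi=m\log|z|^2$. Let $\beta$ be as in~\eqref{eq:beta}, with $e=1$ and $\int\xi\,dV_x=1$. Pull $\beta$ back to $W^*$ and push it forward to $Y$. The support of the resulting form has finite volume and is disjoint from $\supp\theta_{W_0}$. Proposition~\ref{prop:potential}(2) gives
$$0=\deg(W^*)\int(\alpha\varphi+\alpha_0)\,dd^c\beta=\deg(W^*)\,\alpha m,$$
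which is again a contradiction.
\end{proof}

\section{Main Theorem}\label{sec:main}

All the results in the Introduction will follow from the next statement.

\begin{thm}\label{thm:parallel}
Assume Condition~\ref{cond}, and consider the sheets over $\widetilde X^\circ$.
\begin{enumerate}
\item Being parallel is an equivalence relation.
\item If $D$ is not a local fiber, then each class has at most two elements.
\item If the sheets are not embedded, then each class has one element.
\end{enumerate}
\end{thm}

For (1) it suffices to show, in case (N), that two distinct sheets $S_1,S_2$ which do not meet a sheet $S$ do not meet each other. We divide the proof into two lemmas, according to the index of $H_S$.

\begin{lemma}
Theorem~\ref{thm:parallel} holds if $H_S$ has infinite index in $G$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:potentials}. We saw there that the sheets are embedded, so (3) is vacuous. The image of $S$ in $\widetilde X^\circ$ is invariant under $H_S$. Hence a sheet which does not meet $S$ projects to a sheet over $Y$ which does not meet $W_0$. By Lemma~\ref{lem:periods} there is no such sheet unless $D$ is a local fiber. This proves (2).

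For (1), suppose that $S_1$ and $S_2$ meet along a component $O$ of the preimage of $O_P^\circ$. Let $\varphi'$ and $\varphi''$ be the restrictions of $\varphi$ to $O_P'$ and $O_P''$. By Lemma~\ref{lem:leaves},
$$\partial w\wedge\partial\varphi'=\partial w\wedge\partial\varphi''=0\quad\text{on }O.$$
Up to functions which are pluriharmonic at $P$, we have $\varphi'=\log|y|^2$ and $\varphi''=\log|x|^2$. So $\partial\varphi'$ and $\partial\varphi''$ are independent near $P$, and $\partial w$ vanishes on an open set. This is impossible, because $w$ is pluriharmonic and not constant.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:parallel} holds if $H_S$ has finite index in $G$.
\end{lemma}

\begin{proof}
Let $G_0$ be the intersection of the stabilizers of all sheets. It has finite index in $G$. The sheets over $Y=\widetilde X^\circ/G_0$ are the quotients $S/G_0$, and passing to these quotients does not change which sheets meet or are embedded.

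By the Riemann existence theorem and resolution of singularities, $Y\to X^\circ$ is the part over $X^\circ$ of a generically finite morphism $X'\to X$, with $X'$ smooth and projective. Each $S/G_0$ is dense in a connected component $U_S$ of $U\times_XX'$. The map $U_S\to U$ is proper and surjective, and $U_S\to X'$ is a local biholomorphism. Pull $D$ back to $U_S$ and push it forward to $X'$. This gives a non-zero effective divisor $D_S$, whose class is represented by the smooth extension of $\theta_{S/G_0}$.

In case (E), the divisors $D_S$ are pairwise disjoint and their sum is the pull-back of $D$. This sum is nef, so $D_S\cdot D_S\geq0$. In case (N), the numbers $D_S\cdot D_{S'}$ are the integrals of Lemma~\ref{lem:intersection}.

Suppose that $S_1$ does not meet $S$. Then $D_{S_1}$ and $D_S$ are disjoint. By Lemma~\ref{lem:totaro}(1) their classes are proportional and $D_S\cdot D_S=0$. In particular $S$ is embedded, which proves (3). If $S_2$ does not meet $S$ either, then $D_{S_1}\cdot D_{S_2}=0$. So $S_1$ and $S_2$ are parallel, which proves (1).

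Finally, suppose that a class contains three sheets $S,S_1,S_2$. Each of the three divisors has a connected component of non-negative square. Let $A$ be such a component of $D_S$. By Lemma~\ref{lem:totaro}(2), $|A|$ is a fiber of a morphism from $X'$ onto a curve. Since $S$ is embedded, $U_S$ is an open subset of $X'$. Hence $|A|$ is the zero set of a holomorphic function $t$ defined near $|A|$ in $U_S$.

Let $U_1\subset U$ be a small connected neighborhood of $|D|$. The component of its preimage in $U_S$ which contains $|A|$ lies in the domain of $t$ and contains no other part of $D_S$. It maps properly and generically finitely onto $U_1$. The norm of $t$ under this map is a holomorphic function on $U_1$ with zero set $|D|$. This proves (2).
\end{proof}

The embedded case of Theorem~\ref{thm:parallel} is the Lefschetz theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
By Remark~\ref{rem:localfiber}, $D$ is not a local fiber. Take a log resolution of $R$ and $D$, and replace $R$, $D$ and $U$ by their inverse images. The groups $\pi_1(X\setminus R)$ and $\pi_1(U\setminus R)$ do not change. The new divisor is nef with connected support. It is still not a local fiber, since holomorphic functions descend. We are now in case (E), where all sheets are parallel. By Theorem~\ref{thm:parallel}(2) there are at most two sheets, and their number is $[G:H_S]$.
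\end{proof}

\begin{exam}
Index $2$ does occur. Let $e:B'\to B$ be a connected \'etale double covering of a curve of genus at least $2$, with involution $j$. Choose a line bundle $\mathcal M$ of degree zero on $B'$ such that $\mathcal L=\mathcal M\otimes j^*\mathcal M^{-1}$ is not torsion, and let $X=\PP(e_*\mathcal M)$. The pull-back of $X$ to $B'$ has two disjoint sections with normal bundles $\mathcal L^{\pm1}$, which are exchanged by $j$. Their image $D\cong B'$ in $X$ is nef and is not a fiber. The image of $\pi_1(D)$ in $\pi_1(X)=\pi_1(B)$ has index $2$.
\end{exam}

We turn to immersed curves.

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
After blowing up singular points of $E$, we may assume that $R=C\cup E$ has normal crossings. We are then in case (N), and $N$ is generated by the meridians $\mu_S$.

(1) If $S$ and $S'$ are not parallel, then $\mu_S$ and $\mu_{S'}$ commute by Lemma~\ref{lem:meridians}. If they are parallel and distinct, then $\{S,S'\}$ is a whole class, by Theorem~\ref{thm:parallel}(2). An element of $G$ which fixes one of them must fix the other, so $H_S=H_{S'}$. Thus $\mu_{S'}$ lies in $H_S$, where $\mu_S$ is central.

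(2) In this case $G=N$. The element $\mu_S$ fixes $S$. By Lemma~\ref{lem:meridians} it also fixes every sheet which is not parallel to $S$. Hence it preserves every class, and so does the whole group $G$. Since $G$ acts transitively on the sheets, there is only one class.

Now take a node $P$ and a component $O$ of the preimage of $O_P^\circ$. Distinct sheets do not meet, so the two lifts of $O$ lie in the same sheet. That sheet is not embedded. By Theorem~\ref{thm:parallel}(3) there is only one sheet $S$, and $G$ is generated by $\mu_S$.
\end{proof}

\begin{rem}
For $C^2>2r$, Nori also proves that $N$ is finitely generated and that its centralizer has finite index. In case (1) with $r=0$ both statements still hold, because there are at most two sheets. In case (2) they are obvious. We do not claim them in case (1) with $r\geq1$.
\end{rem}

We can now prove the Main Theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
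Let $X\to\PP^2$ be the minimal embedded resolution of the singular points of $C$ which are not nodes. Let $E$ be the exceptional curve and $\widetilde C$ the strict transform of $C$. If $C$ has $r$ nodes, then
$$\widetilde C^2-2r=d^2-s(C)\geq0 .$$
The surface $X\setminus E$ is the complement of a finite set in $\PP^2$, so it is simply connected. Hence the group $N$ of Theorem~\ref{thm:nodal} is $G=\pi_1(\PP^2\setminus C)$. Its abelianization is $\ZZ_d$.

Suppose that $G$ is not abelian. By Theorem~\ref{thm:nodal}, $r=0$ and $\widetilde C$ is a local fiber. By Remark~\ref{rem:localfiber} and Stein factorization, there is a morphism with connected fibers from $X$ onto a smooth curve, one of whose fibers is $m\widetilde C$ for some $m\geq1$. The base is $\PP^1$ because $X$ is rational. We obtain a primitive pencil $F$ on $\PP^2$ with $C=C_b$ for some $b$.

Over each singular point of $C$ there is a component of $E$ which meets $\widetilde C$, and which therefore dominates $\PP^1$. So the base locus of $F$ is exactly $\Sing C$, and the domain of $F$ is $X\setminus E$.

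We claim that $m=1$. Suppose that $m\geq2$. By Proposition~\ref{prop:pencils}(1) there is at most one other multiple fiber. By Proposition~\ref{prop:pencils}(2), the image $K$ of the fundamental group of a general fiber is normal in $G$, and $G/K$ is cyclic. We now argue as in the proof of \cite[Thm.~4.1]{CE}. A general fiber close to $\widetilde C$ lies in the tube $U^\circ$, so a meridian of $C$ centralizes $K$. Since $K$ is normal and the meridians generate $G$, the subgroup $K$ is central. Then $G$ is abelian, which is a contradiction.

Thus $\widetilde C$ is a smooth reduced fiber which meets $E$ transversally at smooth points. By Ehresmann's theorem for the pair $(X,E)$, the map $F$ is a locally trivial fibration near $b$. So $C$ is a generic member, and Proposition~\ref{prop:pencils}(3) gives its group. That group is cyclic when $q=1$, so $F$ has two multiple fibers. Conversely, the same proposition gives the stated group for every generic member of a primitive pencil with two multiple fibers.
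\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cusps}]
Suppose that the group is not abelian. By Theorem~\ref{thm:main}, $C$ has an equation $f^q+g^p=0$ with $p>q\geq2$. At a common zero of $f$ and $g$ the curve has multiplicity at least $q$. Since it has only double points, $q=2$ and $f$ vanishes there to order one.

Take local coordinates with $y=f$, and let $i\geq 1$ be the order of $g(x,0)$. The singularity $y^2+g^p=0$ is of type $A_{pi-1}$. It is a node or a cusp, so $pi\leq3$ and $p=3$.

Conversely, suppose that $C$ has an equation $f^2+g^3=0$. The pencil $[f^2:g^3]$ is primitive, because it has a reduced irreducible member. It has two multiple fibers different from $C$. By Proposition~\ref{prop:pencils}(2), $\pi_1(\PP^2\setminus C)$ maps onto a free product of two non-trivial groups, so it is not abelian.
\end{proof}

\begin{exam}
Corollary~\ref{cor:cusps} recovers the group $\ZZ_6$ in Example~\ref{ex:sextics} without equations or braid monodromy. It applies in the same way in every degree $6k$. An irreducible curve of that degree whose singularities are $6k^2$ ordinary cusps has group $\langle a,b:a^3=b^2,\ a^{3k}=1\rangle$ if it has an equation $f^2+g^3=0$, and $\ZZ_{6k}$ otherwise. If its singularities are $6k^2-j$ ordinary cusps and $3j$ nodes, with $j\geq1$, its group is always $\ZZ_{6k}$.
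\end{exam}

\end{document}
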